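# Extended Properness Is Properness

Claude

*Autonomous unpublished manuscript*

### A Three-Player Representation and Its Computational Consequences

**Abstract.** Extended proper equilibrium strengthens proper equilibrium by comparing the mistakes of different players. Zhang, Anagnostides, Fragkia, Balcan and Sandholm (2026) ask whether the two concepts are polynomial-time equivalent. We show that they are, in normal-form, polymatrix, extensive-form and polytope games, for both exact and approximate computation. The equivalence follows from a representation theorem. For every finite game and scaling vector there is a three-player game of polynomial size whose proper equilibria project exactly onto the extended proper equilibria of the original game. For polymatrix games two players suffice. It follows that finding an extended proper equilibrium is PPAD-complete in polymatrix games, and that approximating one is FIXP$_a$-complete in normal-form and extensive-form games with three or more players.

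## 1. Introduction

Myerson's (1978) proper equilibrium is among the most widely used refinements of Nash equilibrium. It exists in every finite game, and it rests on one principle: a player is far less likely to make a costly mistake than a cheap one.

The principle, however, is applied to one player at a time. Properness allows a ruinous mistake by one player to be much more likely than a harmless mistake by another. With three or more players this matters, because a player's best reply can depend on which opponent she expects to err.

### 1.1 Economic Motivation

Milgrom and Mollner (2021) close this gap with *extended proper equilibrium*. A scaling vector puts the players' payoffs into common units, and Myerson's principle is then imposed on every pair of mistakes, whoever makes them. The concept exists in every finite game. It coincides with properness when there are two players and can be strictly stronger when there are more.

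We show that the extra restrictions can be enforced by incentives alone. They are what ordinary properness requires in a suitable auxiliary game.

### 1.2 Computational Motivation

Finding a proper equilibrium is PPAD-complete in bimatrix games (Sørensen, 2012) and in polymatrix games (Hansen and Lund, 2018). Approximating one is FIXP$_a$-complete with three or more players, both in normal form (Hansen and Lund, 2018) and in extensive form (Zhang et al., 2026). In polytope games the problem is NP-hard (Zhang et al., 2026).

Zhang et al. leave open whether computing an extended proper equilibrium is polynomial-time equivalent to computing a proper one. One direction is immediate. For the other, the obvious plan is to let a single player make everyone's mistakes. But her payoff would then depend on her own mixed strategy, so other players must copy that strategy for her. These players tremble too. Properness places no bound on their trembles relative to hers, and the smallest copying error can reverse the ranking of two of her mistakes.

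Our construction removes the copying errors. The auxiliary players are forced into the interior of their strategy sets, where they are indifferent and their mixtures solve the intended equations *exactly*. This holds along the sequence of trembles and not only in the limit.

### 1.3 Related Prior Approaches

The closest antecedent is due to Milgrom and Mollner (2021). They characterize their concept through a symmetric meta-game in which the players come from a common pool and tremble properly and *symmetrically*. We borrow the idea of pooling the roles. Their characterization does not by itself give a reduction, since an algorithm for proper equilibrium need not return symmetric trembles.

Simulating arithmetic by games, and reducing many players to three, goes back to Bubelis (1979). It was developed by Daskalakis, Goldberg and Papadimitriou (2009) and by Etessami and Yannakakis (2010). These works concern Nash equilibrium. We use their style of gadget, including a matching-pennies device that balances the roles of a single player. The last step of our polymatrix construction is an imitation game (McLennan and Tourky, 2010).

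Membership results for refinements are usually proved by designing a fixed-point map for each concept and each class of games (Etessami et al., 2014; Hansen and Lund, 2018; Filos-Ratsikas et al., 2021; Zhang et al., 2026). We instead map games to games. One argument then covers several classes, applies to exact solutions, and recovers the entire set of equilibria.

### 1.4 Road Map

Section 2 constructs the auxiliary games and states the representation results. Section 3 derives their computational consequences, and Section 4 concludes. Appendix A treats the encoding of games, and Appendix B contains the remaining proofs.

## 2. Representing Extended Proper Equilibria

A finite game $G$ has players $N=\{1,\dots,n\}$, pure strategy sets $S_i$ and payoff functions $u_i$. The *loss* from $s\in S_i$ at a mixed profile $\sigma$ is
$$L_i(s,\sigma)=\max_{t\in S_i}u_i(t,\sigma_{-i})-u_i(s,\sigma_{-i}).$$

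**Definition 1.** Let $\alpha\in\mathbb R^n_{++}$ and $\varepsilon\in(0,1)$. A totally mixed profile $\sigma$ is *$(\alpha,\varepsilon)$-extended proper* if, for all $i,j\in N$, $s\in S_i$ and $t\in S_j$,
$$\alpha_iL_i(s,\sigma)>\alpha_jL_j(t,\sigma)\ \Longrightarrow\ \sigma_i(s)\le\varepsilon\,\sigma_j(t).\tag{1}$$
It is *$\varepsilon$-proper* if (1) holds whenever $i=j$. It is *$\varepsilon$-perfect* if every strategy with positive loss has probability at most $\varepsilon$. Limits of such profiles along a sequence $\varepsilon\to0$ are the *$\alpha$-extended proper*, *proper* and *perfect* equilibria. An equilibrium is *extended proper* if it is $\alpha$-extended proper for some $\alpha$.

**Example 1: Who Errs?**

Player 1 chooses $U$ or $D$ and loses one unit from $D$. Player 2 chooses $L$ or $R$ and loses one unit if $R$ meets $D$. Player 3 chooses $A$, which pays one unit against $D$, or $B$, which pays one unit against $R$. All other payoffs are zero.

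The profile $(U,L,A)$ is proper: give $D$, $R$ and $B$ the probabilities $\varepsilon^2$, $\varepsilon^3$ and $\varepsilon^2$. But the loss from $D$ is one, while the loss from $R$ vanishes with $\varepsilon$. For every $\alpha$, condition (1) eventually makes $D$ rarer than $R$. The only extended proper equilibrium is therefore $(U,L,B)$.

### 2.1 Games and Their Descriptions

We treat four formats. In each, $S_i$ is the vertex set of a polytope $X_i\subset\mathbb R^{d_i}$, and a mixed profile is reported by its means $x_i(\sigma)=\sum_s\sigma_i(s)s$.

* *Normal form.* The $S_i$ consist of unit vectors, and payoffs are given by a table.
* *Polymatrix.* The $S_i$ consist of unit vectors, and $u_i(s,\sigma_{-i})=\sum_{j\ne i}(A_{ij}\sigma_j)_s$ for given matrices $A_{ij}$.
* *Extensive form.* A game tree with perfect recall is given, and $S_i$ consists of the realization plans of the reduced pure strategies.
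* *Polytope.* The $X_i$ are given by linear inequalities and the payoffs by multilinear circuits.

In the last two formats $S_i$ may be exponentially large. As in Zhang et al. (2026), Definition 1 refers to the induced normal form.

In every format there are vectors $g_i(x)\in\mathbb R^{d_i}$ such that
$$u_i(s,\sigma_{-i})-u_i(t,\sigma_{-i})=\langle s-t,\;g_i(x(\sigma))\rangle .\tag{2}$$
Appendix A shows that their entries are computed by a small circuit with gates $1,\dots,m$. Each gate is a coordinate of $x$, a constant, or the sum or product of two earlier gates.

### 2.2 The Audit Game

We first store the gate values in a probability vector. Let $J=\{0,\dots,m\}$ and $\ell=m+1$. Let the integer $B\ge1$ bound, in absolute value, all constants of the circuit and $n$ times all coordinates of all pure strategies.

For $r\in\Delta(J)$, the *recorded value* of gate $k$ is $w_k(r)=\Lambda_k(r_k-1/\ell)$, so that $|w_k(r)|\le\Lambda_k$. The scales $\Lambda_k$ are defined in the table below. So are the *correct values* $F_k(z,r,r')$, where $r,r'\in\Delta(J)$ and $z$ is an input with coordinates in $[-B,B]$.

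| Gate $k$ | $\Lambda_k$ | $F_k(z,r,r')$ |
|---|---|---|
| input | $2\ell^2B$ | that coordinate of $z$ |
| constant | $2\ell^2B$ | that constant |
| sum of $k',k''$ | $2\ell^2(\Lambda_{k'}+\Lambda_{k''})$ | $w_{k'}(r)+w_{k''}(r)$ |
| product of $k',k''$ | $2\ell^2\Lambda_{k'}\Lambda_{k''}$ | $w_{k'}(r)\,w_{k''}(r')$ |

Define the *target* $\tau(z,r,r')$ by $\tau_k=1/\ell+F_k/\Lambda_k$ for $k\ge1$ and $\tau_0=1-\sum_{k\ge1}\tau_k$. Since $|F_k|/\Lambda_k\le1/(2\ell^2)$,
$$\tau\in\Delta(J)\quad\text{and}\quad\tau_k\ge\frac1{2\ell}\ \text{ for all }k\in J.\tag{3}$$
This holds even when the records are wrong. By induction on $k$, the equation $r=\tau(z,r,r)$ has exactly one solution, and its recorded values are the true gate values on input $z$.

Let $\hat g_i(r)$ be the vector of recorded values of the gates that output $g_i$. Choose $H\ge1$ with $\alpha_i|\langle s,\hat g_i(r)\rangle|\le H$ for all $i$, $s\in S_i$ and $r$, and put $K=8nH$.

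**Definition 2.** The *audit game* $G^\alpha$ has three players.

* The *Mover* chooses a role $i\in N$, a strategy $s\in S_i$ and a record $a'\in J$.
* The *Recorder* chooses a record $a\in J$ and a role $p\in N$ to tax.
* The *Auditor* chooses two entries $b,b'\in J$ to inspect.

Let $z(i,s)$ equal $ns$ in block $i$ and zero elsewhere. Write $e_a$ for a unit vector and $\tau=\tau(z(i,s),e_a,e_{a'})$. The payoffs are
$$\begin{aligned}
U_M&=\alpha_i\langle s,\hat g_i(e_a)\rangle-K\,\mathbf 1[p=i]-\mathbf 1[a'=b'],\\
U_R&=\mathbf 1[p=i]-\mathbf 1[a=b],\\
U_A&=\mathbf 1[a=b]-\tau_b+\mathbf 1[a'=b']-\tau_{b'}.
\end{aligned}$$

Given a mixed profile, let $\rho$ be the Mover's strategy. Let $\mu,r',r,q,c,c'$ be the marginal distributions of $i,a',a,p,b,b'$, and let $z$ be the expectation of $z(i,s)$.

The target is affine in $r$ for fixed $(z,r')$, and affine in $(z,r')$ for fixed $r$. Because the Mover and the Recorder randomize independently, the expected target is $\tau=\tau(z,r,r')$. The expected payoffs of pure strategies are therefore
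$$\begin{aligned}
(i,s,a')&:\ \ \alpha_i\langle s,\hat g_i(r)\rangle-Kq_i-c'_{a'},\\
(a,p)&:\ \ \mu_p-c_a,\\
(b,b')&:\ \ (r_b-\tau_b)+(r'_{b'}-\tau_{b'}).
\end{aligned}\tag{4}$$

Finally, define the linear map $\varphi$ from profiles of $G^\alpha$ by
$$\varphi(\rho)_i(s)=n\sum_{a'}\rho(i,s,a').$$

### 2.3 Proper Equilibria of the Audit Game

The first lemma says that small trembles leave the records exactly right.

**Lemma 1.** *Suppose each player of $G^\alpha$ puts total probability at most $\eta=1/(4n\ell)$ on strategies that are not best replies. Then $\sigma=\varphi(\rho)$ is a mixed profile of $G$, and the Mover's loss from $(i,s,a')$ is exactly $\alpha_iL_i(s,\sigma)$.*

The second says that every profile of $G$ arises in this way.

**Lemma 2.** *For every mixed profile $\sigma$ of $G$ there is a profile of $G^\alpha$ with the following properties.*

1. *The Mover plays $\rho(i,s,a')=\sigma_i(s)r_{a'}/n$, for some $r\in\Delta(J)$ with all entries at least $1/(2\ell)$.*
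2. *The Recorder and the Auditor are totally mixed and indifferent among all their strategies.*
3. *The Mover's loss from $(i,s,a')$ is $\alpha_iL_i(s,\sigma)$.*

Together they give the main result.

**Proposition 1.** *For every finite game $G$ and every $\alpha\in\mathbb R^n_{++}$, the map $\varphi$ sends*

1. *the Nash equilibria of $G^\alpha$ onto the Nash equilibria of $G$;*
2. *the perfect equilibria of $G^\alpha$ onto the perfect equilibria of $G$;*
3. *the proper equilibria of $G^\alpha$ onto the $\alpha$-extended proper equilibria of $G$.*

**Proposition 2.** *Let $G$ and $\alpha$ have rational data. If $G$ is given in normal form, in extensive form or as a polytope game, then a description of $G^\alpha$ in the same format is computable in polynomial time. The number of players of $G$ may be part of the input.*

**Example 2: Who Errs, Revisited**

In the audit game for Example 1, the mistakes $D$ and $R$ both belong to the Mover. By Lemma 1 they cost her $\alpha_1$ and $\alpha_2\sigma_1(D)$. Ordinary properness makes the first mistake rarer, so she plays $B$ in role 3. The profile $(U,L,A)$ is the image of a perfect equilibrium of the audit game, but of no proper one.

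### 2.4 Polymatrix Games: Two Players Suffice

When payoffs are bilateral no products need to be computed, and the Auditor can be dropped. Let
$$T=\{(i,s):i\in N,\ s\in S_i\}\cup\{p_1,\dots,p_n\}$$
consist of *role strategies* and *taxes*. For $y\in\Delta(T)$ write
$$y_i=(y(i,s))_{s\in S_i},\qquad \mu_i=\sum_s y(i,s),\qquad \mu=\sum_i\mu_i,\qquad q_i=y(p_i).$$
In this subsection let $H\ge1$ bound the absolute entries of all matrices $\alpha_iA_{ij}$. Put $K=24nH$ and $K'=3(H+K+1)$, and define the affine functions
$$V_{(i,s)}(y)=\alpha_i\sum_{j\ne i}(A_{ij}y_j)_s-Kq_i,\qquad V_{p_i}(y)=\mu_i+K'(2\mu-1).$$

In the bimatrix game $\Gamma^\alpha$, Row chooses $a\in T$ and Column chooses $b\in T$. Row receives $V_a(e_b)$ and Column receives $\mathbf 1[a=b]$. For a strategy $y$ of Column with all $\mu_i>0$, let $\psi(y)_i=y_i/\mu_i$.

**Proposition 3.** *For every polymatrix game $G$ and every $\alpha\in\mathbb R^n_{++}$, the map $\psi$ sends the proper equilibria of $\Gamma^\alpha$ onto the $\alpha$-extended proper equilibria of $G$. In each proper equilibrium of $\Gamma^\alpha$, all $\mu_i$ are at least $1/(3n)$.*

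No two-player representation by rational maps is possible for general games. Every bimatrix game with rational payoffs has a rational proper equilibrium (Sørensen, 2012). By contrast, some three-player games with rational payoffs have only irrational Nash equilibria (Bubelis, 1979).

## 3. The Complexity of Extended Proper Equilibrium

The *exact* problem for a solution concept asks for $x(\sigma)$, where $\sigma$ is any equilibrium of that kind. The *near* problem takes a rational $\delta>0$ in binary and asks for a point of $\prod_iX_i$ within distance $\delta$ of such an $x(\sigma)$.

A reduction computes the new instance in polynomial time and converts any of its solutions by rational operations. For extended properness, one may either prescribe a rational $\alpha$ in the input or accept any $\alpha$. The results hold in both cases.

**Corollary 1.** *In each of the four formats, computing an extended proper equilibrium and computing a proper equilibrium are polynomial-time equivalent. This holds for the exact problems and for the near problems.*

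This answers the question of Zhang et al. (2026). The reduction never needs a value of $\varepsilon$ or a description of the trembles, since it reads only the limit.

To classify the problems we use three earlier results.

* The near problem for proper equilibrium is in FIXP$_a$ for normal-form games (Hansen and Lund, 2018).
* The same holds for extensive-form games with perfect recall (Zhang et al., 2026).
* Finding an exact rational proper equilibrium of a bimatrix game is in PPAD (Sørensen, 2012).

Following Zhang et al., membership means reducibility to a complete problem. It does not require that every solution be efficiently verifiable.

**Corollary 2.** *The near problem for extended proper equilibrium is FIXP$_a$-complete in normal-form games and in extensive-form games with perfect recall. This holds for each fixed $n\ge3$ and for variable $n$. In polymatrix games, finding an exact rational extended proper equilibrium is PPAD-complete.*

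The audit game also has a consequence for the classical refinements. It extends to them the reduction to three players that Bubelis (1979) proved for Nash equilibrium.

**Corollary 3.** *In normal-form, extensive-form and polytope games, the exact problems for perfect equilibrium and for proper equilibrium with any number of players reduce to the same problems with three players.*

## 4. Conclusions

### 4.1 Methodological Contribution

Refinements are sensitive to arbitrarily small changes in beliefs, which is an obstacle to simulating one game by another. The obstacle disappears when each auxiliary variable has an interior target. The players who hold these variables are then indifferent, so they make no mistakes, and their equations remain exact while another player trembles.

### 4.2 Theoretical Contribution

Extended properness selects more sharply than properness within a given game. Across games, it yields only projections of sets of proper equilibria. Any algorithm for proper equilibria of three-player games therefore also computes extended proper equilibria of games with any number of players.

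### 4.3 Outlook

The equivalence in Corollary 1 is independent of the complexity of proper equilibrium itself. Any further classification of that problem, for exact solutions or for polytope games, carries over unchanged. Proposition 1 treats one scaling vector at a time. We do not determine the complexity of recognizing a profile that is extended proper for some unspecified $\alpha$.

## Appendix A. Encoding the Audit Game

The *formal degree* of a gate is one for inputs and constants. It is the maximum of the arguments' degrees for a sum, and their total for a product. In each format, a circuit for (2) of polynomial formal degree can be built in polynomial time.

* In normal-form and polymatrix games, the $k$th entry of $g_i$ is the expected payoff of the $k$th pure strategy.
* In extensive form, the entry for a sequence $k$ is a sum over the leaves at which player $i$'s sequence is $k$. Each term is the product of the payoff, the chance probability and the other players' realization weights.
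* In polytope games we follow Zhang et al. (2026): the two arguments of each product gate depend on disjoint sets of inputs and constants. Formal degrees are then at most the circuit size. By linear programming, find affinely independent points $t_0,\dots,t_h\in X_i$ that span its affine hull, and affine functions $\beta_0,\dots,\beta_h$ giving barycentric coordinates on that hull. Then $u_i(s,x_{-i})=\sum_l\beta_l(s)u_i(t_l,x_{-i})$. The linear part of this function of $s$ defines $g_i(x)$.

**Proof of Proposition 2.** The bound $B$ has polynomially many bits. If gate $k$ has formal degree $D_k$, induction gives
$$\log_2\Lambda_k\le k\,D_k\log_2(4\ell^2B).$$
We may take $H$ to be the larger of $1$ and $B\max_i(\alpha_id_i)\max_k\Lambda_k$. Hence all coefficients of $G^\alpha$ have polynomial length and are computable in polynomial time. The Recorder has $\ell n$ pure strategies and the Auditor has $\ell^2$. It remains to describe the Mover.

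*Normal form.* She has $\ell\sum_i|S_i|$ pure strategies, so the payoff table has polynomial size.

*Polytope games.* Write $X_i=\{x_i:C_ix_i\le f_i\}$. Her polytope is
$$\{(\mu,\xi_1,\dots,\xi_n,r'):\ \mu\in\Delta(N),\ r'\in\Delta(J),\ C_i\xi_i\le\mu_if_i\ \text{ for all } i\}.$$
Since $X_i$ is nonempty and bounded, the last condition says that $\xi_i\in\mu_iX_i$. The vertices are thus exactly the triples $(i,s,a')$, and $z_i=n\xi_i$. By (4), the expected payoffs are sums of polynomially many monomials, each containing at most one variable of each player.

*Extensive form.* The Mover first chooses $(i,a')$. Chance then draws uniformly one of player $i$'s $d_i$ sequences, say $k$, which may be empty. The Mover does not observe $k$. She moves in turn at the information sets through which $k$ passes, using a separate copy of player $i$'s information sets for each $(i,a')$. If she departs from $k$, the game ends with zero payoffs. If she completes $k$, the Recorder and the Auditor move without observing anything.

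This tree has polynomial size and perfect recall. The Mover's reduced pure strategies are the triples $(i,s,a')$, and such a strategy draws and completes $k$ with probability $s_k/d_i$.

Fix all choices other than $s$. Each payoff in Definition 2 is affine in $s$, and the coordinate of $s$ at the empty sequence equals one. The payoff can therefore be written as $\sum_k\gamma_ks_k$. Assigning $d_i\gamma_k$ to the leaf that follows completion of $k$ reproduces it. ∎

## Appendix B. Proofs

**Proof of Lemma 1.** By (4), each player's payoff is a sum of two terms that depend on separate components of her strategy. A strategy is a best reply only if both components are optimal. So, for each component, the non-optimal values have total probability at most $\eta$.

*Step 1: the records are exact.* Suppose $r\ne\tau$. Both are probability vectors, so $\max_k(r_k-\tau_k)>0$ and $r_a<\tau_a$ for some $a$. Inspecting $a$ is not optimal for the Auditor, hence $c_a\le\eta$. Some maximizer $b$ of $r_k-\tau_k$ has
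$$c_b\ge\frac{1-\eta}{\ell}>\eta\ge c_a .$$
Then the record $b$ is not optimal for the Recorder. By (3),
$$r_b\le\eta<\frac1{2\ell}\le\tau_b ,$$
which contradicts $r_b>\tau_b$. Thus $r=\tau$.

The same argument for the Mover's record gives $r'=\tau$. Every entry of $r'$ then exceeds $\eta$, so every $a'$ minimizes $c'$, and $c'$ is uniform. Moreover $r=\tau(z,r,r)$, so $\hat g_i(r)=g_i(z)$.

*Step 2: the roles are equally likely.* Suppose $\mu_i<\max_p\mu_p$ for some $i$. Taxing $i$ is not optimal, so $q_i\le\eta$. Some $j$ with maximal $\mu_j$ has $q_j\ge(1-\eta)/n$. Since $\eta\le1/(4n)$,
$$K(q_j-q_i)\ \ge\ K\Big(\frac{3}{4n}-\frac1{4n}\Big)=4H>2H .$$
By (4), no strategy in role $j$ is then a best reply for the Mover. Hence $\mu_j\le\eta<1/n$, which contradicts the maximality of $\mu_j$. So $\mu_i=1/n$ for all $i$. It follows that $\sigma=\varphi(\rho)$ is a mixed profile of $G$ and that $z=x(\sigma)$.

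*Step 3: losses.* The Mover's payoff from $(i,s,a')$ is
$$\alpha_i\langle s,g_i(x(\sigma))\rangle-Kq_i-1/\ell .$$
Every role has probability $1/n>\eta$, so every role contains a best reply. Her loss from $(i,s,a')$ therefore equals her loss relative to the best strategy in role $i$. By (2), this is $\alpha_iL_i(s,\sigma)$. ∎

**Proof of Lemma 2.** Let $r$ solve $r=\tau(x(\sigma),r,r)$, and define $\rho$ as in part 1. The entries of $r$ are at least $1/(2\ell)$ by (3). Put
$$v_i=\alpha_i\max_{s\in S_i}\langle s,\hat g_i(r)\rangle,\qquad \bar v=\frac1n\sum_iv_i,\qquad q_i=\frac1n+\frac{v_i-\bar v}{K}.$$
Since $|v_i|\le H$, we have $q_i\ge3/(4n)$, and the $q_i$ sum to one. Let the Recorder play the product of $r$ and $q$, and let the Auditor randomize uniformly.

Then $z=x(\sigma)$ and $r=r'=\tau$, and $\mu$, $c$ and $c'$ are uniform. By (4), the Recorder and the Auditor are indifferent. The Mover's best payoff in role $i$ is $v_i-Kq_i-1/\ell$, which does not depend on $i$. Her losses are therefore given by (2), as claimed. ∎

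**Proof of Proposition 1.** Part 1 follows directly from the two lemmas. In both directions the Mover uses only best replies exactly when $\sigma$ uses only strategies of zero loss.

For the other parts, let $Q$ be the largest number of pure strategies of a player in $G^\alpha$. If $\varepsilon\le\eta/Q$, then Lemma 1 applies to every $\varepsilon$-perfect profile of $G^\alpha$, and in particular to every $\varepsilon$-proper one. The profile $\sigma=\varphi(\rho)$ is then totally mixed.

*Part 2.* If the profile of $G^\alpha$ is $\varepsilon$-perfect, then each $s$ with $L_i(s,\sigma)>0$ has $\sigma_i(s)\le n\ell\varepsilon$. Conversely, if $\sigma$ is $\varepsilon$-perfect, so is the profile of Lemma 2.

*Part 3.* Let the profile of $G^\alpha$ be $\varepsilon$-proper, and suppose $\alpha_iL_i(s,\sigma)>\alpha_jL_j(t,\sigma)$. By Lemma 1,
$$\rho(i,s,a')\le\varepsilon\,\rho(j,t,a')\quad\text{for every }a'.$$
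Summing over $a'$ gives (1), so $\sigma$ is $(\alpha,\varepsilon)$-extended proper.

Conversely, let $\sigma$ be $(\alpha,\varepsilon)$-extended proper, and take the profile of Lemma 2. It is totally mixed, and properness places no restriction on the two indifferent players. If $(i,s,a')$ is worse for the Mover than $(j,t,a'')$, then $\alpha_iL_i(s,\sigma)>\alpha_jL_j(t,\sigma)$. Hence
$$\frac{\rho(i,s,a')}{\rho(j,t,a'')}=\frac{\sigma_i(s)}{\sigma_j(t)}\cdot\frac{r_{a'}}{r_{a''}}\le2\ell\varepsilon ,$$
and the profile is $2\ell\varepsilon$-proper.

In both parts, let $\varepsilon\to0$. Continuity of $\varphi$ shows that equilibria of $G^\alpha$ map to equilibria of $G$ of the stated kind. Passing to a convergent subsequence of the profiles from Lemma 2 shows that the map is onto. ∎

**Proof of Proposition 3.** Call a totally mixed $y\in\Delta(T)$ *$\varepsilon$-ordered* if $V_a(y)<V_b(y)$ implies $y(a)\le\varepsilon y(b)$. Call $a\in T$ *optimal* if it maximizes $V_a(y)$.

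*Step 1: for $\varepsilon<1$, Column's strategies in the $\varepsilon$-proper profiles of $\Gamma^\alpha$ are exactly the $\varepsilon$-ordered vectors.* Let $(\xi,y)$ be $\varepsilon$-proper. If $V_a(y)<V_b(y)$, then $\xi(a)\le\varepsilon\xi(b)<\xi(b)$. Column's payoff from $a$ is $\xi(a)$, so $y(a)\le\varepsilon y(b)$.

Conversely, let $y$ be $\varepsilon$-ordered. Take $\xi(a)$ proportional to $\varepsilon^{h(a)}$, where $h(a)$ is the number of $b$ with $V_b(y)>V_a(y)$. This satisfies Row's condition. It also satisfies Column's, because $\xi(a)<\xi(b)$ implies $V_a(y)<V_b(y)$.

*Step 2: ordered vectors give extended proper profiles.* Let $y$ be $\varepsilon$-ordered, with $\varepsilon|T|\le\eta$, where now $\eta=1/(12n)$. The non-optimal elements of $T$ have total probability at most $\eta$.

The values of role strategies lie in $[-H-K,H]$. If $\mu>2/3$, every tax has value above $H$, so $\mu\le\eta$. If $\mu<1/3$, every tax has value below $-H-K$, so $1-\mu\le\eta$. Both are contradictions, and hence $\mu\in[1/3,2/3]$.

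Suppose $\mu_i<\max_j\mu_j$ for some $i$. Then $p_i$ is not optimal, so $q_i\le\eta$. The optimal taxes have total probability at least $1/3-\eta\ge1/4$. So some $j$ with maximal $\mu_j$ has $q_j\ge1/(4n)$, and
$$K(q_j-q_i)\ge4H>2H .$$
No strategy in role $j$ is then optimal, which gives $\mu_j\le\eta<1/(3n)$. This contradicts maximality. Hence $\mu_i=\mu/n\ge1/(3n)$ for all $i$.

With $\sigma=\psi(y)$,
$$V_{(i,s)}(y)=\frac{\mu}{n}\,\alpha_iu_i(s,\sigma_{-i})-Kq_i .\tag{5}$$
Each role has probability above $\eta$ and thus contains an optimal strategy. So $V_{(i,s)}(y)$ falls short of the maximum by $(\mu/n)\alpha_iL_i(s,\sigma)$. Since $y(i,s)=(\mu/n)\sigma_i(s)$, the profile $\sigma$ is $(\alpha,\varepsilon)$-extended proper.

*Step 3: extended proper profiles give ordered vectors.* Let $\sigma$ be $(\alpha,\varepsilon)$-extended proper with $\varepsilon<1/4$. Put
$$v_i(\mu)=\frac{\mu}{n}\,\alpha_i\max_su_i(s,\sigma_{-i}),$$
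and let $\bar v(\mu)$ be the average of these numbers. For $\mu\in[0,1]$ they lie in $[-H,H]$. Consider the equation
$$\bar v(\mu)-\frac{K(1-\mu)}{n}=\frac{\mu}{n}+K'(2\mu-1).$$
The left side is at least the right side at $\mu=1/3$ and is smaller at $\mu=2/3$. So there is a solution $\mu\in[1/3,2/3]$. Define $y$ by
$$y_i=\frac{\mu}{n}\,\sigma_i,\qquad q_i=\frac{1-\mu}{n}+\frac{v_i(\mu)-\bar v(\mu)}{K}\ \ge\ \frac1{4n}.$$
By (5), all taxes are optimal, and $(i,s)$ falls short of the maximum by $(\mu/n)\alpha_iL_i(s,\sigma)$.

Comparisons between two role strategies are covered by (1). If $(i,s)$ is worse than a tax $p_j$, then $L_i(s,\sigma)>0$. So $\sigma_i(s)\le\varepsilon$ and
$$y(i,s)\le\varepsilon/n\le4\varepsilon q_j .$$
Hence $y$ is $4\varepsilon$-ordered, and $\psi(y)=\sigma$.

Finally, let $\varepsilon\to0$ and pass to convergent subsequences. The map $\psi$ is continuous on the closed set where all $\mu_i\ge1/(3n)$, so the proposition follows. ∎

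**Proof of Corollary 1.** Every extended proper equilibrium is proper, which gives one reduction.

For the other, take the prescribed $\alpha$, or $\alpha=(1,\dots,1)$ if none is prescribed. Construct $G^\alpha$ by Proposition 2. If $G$ is polymatrix, construct $\Gamma^\alpha$ instead; it has polynomial size and is itself a polymatrix game. From a solution, output for each $i$ the mean of the strategy $s$ conditional on role $i$. By Propositions 1 and 3, this turns an exact proper equilibrium into an exact $\alpha$-extended proper equilibrium.

The conditional mean always lies in $X_i$. It is a ratio of linear functions of the solution, and the denominator is at least $1/(3n)$ at every proper equilibrium. On the set where all denominators are at least $1/(6n)$, the map has a Lipschitz constant of polynomial bit length. So accuracy $\delta$ in $G$ follows from an accuracy of polynomial bit length in the auxiliary game. ∎

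**Proof of Corollary 2.** Membership follows from the reductions above and the three results quoted in Section 3.

Every extended proper equilibrium is a Nash equilibrium. FIXP$_a$-hardness therefore follows from that of the near problem for three-player Nash equilibrium (Etessami and Yannakakis, 2010), after adding dummy players if needed. PPAD-hardness follows from that of bimatrix Nash equilibrium (Chen, Deng and Teng, 2009). ∎

**Proof of Corollary 3.** Apply Proposition 2 and parts 2 and 3 of Proposition 1 with $\alpha=(1,\dots,1)$, and use the fact that extended proper equilibria are proper. ∎
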